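# Sharp bounds for almost affine invariant subsets of prime fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Tang and Xu showed that a subset of $\mathbb F_p$ of density $1/2$ can be almost invariant under all maps $x\mapsto ax+b$ with $1\le|a|\le K$, $|b|\le K$ if and only if $K=o(\log p)$. They left the sharp quantitative dependence open. We show that the least possible defect has order $K/\log p$ for $2\le K\le\log p$, and equals $\frac12-\Theta(\sqrt{\log p/K})$ for $\log p\le K\le\exp\sqrt{\log p}$. We also determine the order of the least relative defect for sets of every size, and give an asymptotic formula for it for sparse sets.

## 1. Introduction

Let $p$ be an odd prime and let $2\le K<p$ be an integer. Let $\mathcal S_K$ be the set of maps $x\mapsto ax+b$ on $\mathbb F_p$ with integers $1\le|a|\le K$ and $|b|\le K$. Define

$$
\varepsilon(p,K)=\min_{|A|=(p-1)/2}\ \max_{\phi\in\mathcal S_K}\frac{|A\triangle\phi A|}{p},
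\qquad
\Phi(p,n,K)=\min_{|A|=n}\ \max_{\phi\in\mathcal S_K}\frac{|A\triangle\phi A|}{n}.
$$

By passing to complements, it suffices to consider $n\le p/2$.

### Previous results

Problem 90 of Green's list [4] asks when $\varepsilon(p,K)\to0$. As reported there, Eberhard, Green and Mrazović showed that this holds for $K\le(\log p)^c$ and fails for $K=p^{1/100}$. Ma, Tang and Xu [7] proved that it holds if and only if $K=o(\log p)$. In that range, following the parameters in their proof gives

$$
(K/\log p)^2\ll\varepsilon(p,K)\ll(K/\log p)^{1/6}.
$$

They leave the sharp dependence as a question [7, Remark 1.3]. I know of no later improvement.

Related problems with a fixed set of generators are classical. The path argument for the bisection width of de Bruijn graphs [6] adapts to give $\varepsilon(p,K)\gg\log K/\log p$. Feldmann, Monien, Mysliwietz and Tschöke [2] constructed small bisections of binary de Bruijn graphs. Stankov [9] obtained exact isoperimetric results for the lamplighter group and for $BS(1,2)$. These results do not give the correct dependence on $K$.

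### New results

All implied constants are absolute, and logarithms are natural.

**Theorem 1 (density one half).** Let $p$ be sufficiently large.

**(a)** For $2\le K\le\log p$,
$$\varepsilon(p,K)\asymp\frac K{\log p}.$$
If $K\to\infty$ and $K=o(\log p)$, then
$$\Big(\frac16-o(1)\Big)\frac K{\log p}\le\varepsilon(p,K)\le\Big(\frac{\log2}2+o(1)\Big)\frac K{\log p}.$$

**(b)** For $\log p\le K\le\exp\sqrt{\log p}$,
$$\frac12-\varepsilon(p,K)\asymp\sqrt{\frac{\log p}K}.$$
More generally, there is an absolute $c>0$ such that for $\log p\le K\le p^c$,
$$\frac1{\sqrt K}\min\Big(\sqrt{\log p},\frac{\log p}{\log K}\Big)\ll\frac12-\varepsilon(p,K)\ll\sqrt{\frac{\log p}K}.$$

**Theorem 2 (every size).** For all $2\le n\le p/2$ and $2\le K<p$,
$$\Phi(p,n,K)\asymp\min\Big(1,\frac K{\log n}\Big).$$

**Theorem 3 (asymptotic formula for sparse sets).** Suppose that $K\to\infty$, $2\le n\le p/2$, and $K/\log K=o(\log(p/n))$. Then
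$$
\Phi(p,n,K)=(1+o(1))\,\Psi\Big(\frac{\log n}K\Big),
\qquad\text{where}\quad
\Psi(x)=\max_{k\in\mathbb Z,\ k\ge1}\frac{4(k-x)}{k(k+1)}.
$$
In particular, if also $K=o(\log n)$, then $\Phi(p,n,K)\sim K/\log n$.

The function $\Psi$ interpolates linearly between the values $\Psi((L-1)/2)=2/L$, $L=1,2,\dots$. The sparsity hypothesis holds, for example, when $n\le p^{1-\gamma}$ for a fixed $\gamma>0$ and $K=O(\log p)$. For such sets Theorem 3 describes the whole critical window $K\asymp\log n$.

Theorem 1(a) answers the question in [7] up to a constant factor, and Theorem 2 contains the main theorem of [7]. The leading constant at density $1/2$ is not determined here. The two constants in Theorem 1(a) differ by a factor $3\log2<2.08$.

### Methods and credit

Section 2 uses the idea from [7] of summing $q$-adic valuations against the Fourier measure of the set. We first lift the set to the circle, and we iterate the dilations before taking Fourier transforms. This removes a square-root loss. Section 3 obtains the exact constant for sparse sets by a different argument, which counts paths in the spirit of the Loomis–Whitney inequality.

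The constructions exploit amenability, as do those in [4, 7]. Section 4 replaces the majority vote of [7] by a union of random tiles, a many-prime analogue of the required-substring bisections of [2]. Section 5 combines Gaussian sign rounding, as in [3], with multiplicative weights like those of the resonance method [8].

### Notation

The letter $q$ always denotes a prime, $\theta(K)=\sum_{q\le K}\log q$, and $x_+=\max(x,0)$. We use the following standard estimates for $K\ge2$ (see [5]):

$$
\theta(K)\asymp K,\qquad \theta(K)=K+O(K/\log K),\qquad \pi(K)\asymp K/\log K,
$$
$$
\sum_{q\le K}\frac{\log q}q\ll\log K,\qquad \sum_{q\le K}\frac{\log q}{\sqrt q}\ll\sqrt K.
$$

For $0<\eta\le1$ put
$$G(\eta)=\sum_{j\ge1}(1-j\eta)_+.$$
Comparison with an integral gives $G(\eta)\le1/(2\eta)$.

## 2. Lower bounds for every density

In this section and the next, fix $A\subset\mathbb F_p$ with $1\le|A|=n\le p/2$, and put
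$$
\alpha=\frac np,\qquad \eta=\max_{\phi\in\mathcal S_K}\frac{|A\triangle\phi A|}{2n}.
$$
Then $0<\eta\le1$, since $A\ne A+1$. Call $[x/p,(x+1)/p)\subset\mathbb T=\mathbb R/\mathbb Z$ the *cell* of $x\in\mathbb F_p$. Let $B$ be the union of the cells of the elements of $A$, so that $\operatorname{vol}(B)=\alpha$.

**Lemma 4.** For every prime $q\le K$ and integer $j\ge0$,
$$\operatorname{vol}\{y\in B:q^jy\notin B\}\le j\eta\alpha.$$

*Proof.* Cut the cell of $x$ into $q$ equal intervals, numbered $b=0,\dots,q-1$. Multiplication by $q$ maps the $b$-th interval onto the cell of $qx+b$. For each $b$, at most $\eta n$ elements $x\in A$ have $qx+b\notin A$. This proves the case $j=1$.

If $y\in B$ and $q^jy\notin B$, then $q^iy\in B$ and $q^{i+1}y\notin B$ for some $0\le i<j$. Multiplication by $q^i$ preserves Lebesgue measure, so a union bound finishes the proof. ∎

**Proposition 5.** Put $\zeta=\eta/(1-\alpha)$ and $g=\sum_{j\ge1}(1-j\zeta)_+^2$. Then
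$$\theta(K)\,g\le1+\log p \tag{1}$$
and
$$\theta(K)(g-4)\le2\log(3n). \tag{2}$$

*Proof.* Let $f=(1_B-\alpha)/\sqrt{\alpha(1-\alpha)}$. By Parseval, $\mu(r)=|\hat f(r)|^2$ is a probability measure on $\mathbb Z\setminus\{0\}$. Lemma 4 gives
$$
\int_{\mathbb T}f(y)f(q^jy)\,dy\ge\frac{\alpha(1-j\eta)-\alpha^2}{\alpha(1-\alpha)}=1-j\zeta .
$$
The function $y\mapsto f(q^jy)$ has $L^2$ norm $1$ and Fourier support in $q^j\mathbb Z$. By Cauchy–Schwarz, $\mu(q^j\mathbb Z)\ge(1-j\zeta)_+^2$.

Let $s(r)$ be the largest divisor of $r$ with no prime factor above $K$. Then
$$
\mathbb E_\mu\log s(r)=\sum_{q\le K}\log q\sum_{j\ge1}\mu(q^j\mathbb Z)\ge\theta(K)\,g. \tag{3}
$$

We bound the left side in two ways. Integrating over cells gives, for $r\ne0$,
$$
\mu(r)=w(r)\Big(\frac{\sin(\pi r/p)}{\pi r/p}\Big)^2,
\qquad
w(r)=\frac{\big|\sum_{x\in\mathbb F_p}(1_A(x)-\alpha)e^{-2\pi irx/p}\big|^2}{p^2\alpha(1-\alpha)}.
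$$
The function $w$ has period $p$ and sums to $1$ over a period. Also $w\le\alpha/(1-\alpha)\le2\alpha$.

It follows that $\mu\{jp<|r|\le(j+1)p\}\le2/(\pi j)^2$ for $j\ge1$. Using $\log(j+1)\le\sqrt j$, we get
$$
\mathbb E_\mu\log|r|\le\log p+\frac2{\pi^2}\sum_{j\ge1}\frac{\log(j+1)}{j^2}\le\log p+1.
$$
Since $s(r)\le|r|$, this and (3) prove (1).

Next, for every integer $m\ge1$,
$$
\mu(m\mathbb Z)\le4\alpha\int_0^\infty\min\Big(1,\frac p{\pi mx}\Big)^2dx=\frac{8n}{\pi m}\le\frac{3n}m.
$$
Summing over the possible values $m$ of $s(r)$ gives
$$
\mathbb E_\mu\sqrt{s(r)}\le3n\prod_{q\le K}(1-q^{-1/2})^{-1}\le3n\,e^{2\theta(K)},
$$
because each factor is at most $4\le q^2$. Jensen's inequality and (3) prove (2). ∎

Comparison with an integral gives $g\ge1/(3\zeta)-1$. Since $\zeta\le2\eta$, inequality (2) yields
$$
\Phi(p,n,K)\ge\frac{\theta(K)}{15\,\theta(K)+6\log(3n)}. \tag{4}
$$

Now let $A$ attain $\varepsilon(p,K)$. Then $\varepsilon(p,K)=2\alpha\eta=\frac12(1-p^{-2})\zeta$. Inserting first $g\ge1/(3\zeta)-1$ and then $g\ge(1-\zeta)_+^2$ in (1), we obtain, for all $2\le K<p$,
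$$
\varepsilon(p,K)\ge\frac{1-p^{-2}}6\cdot\frac{\theta(K)}{\theta(K)+1+\log p} \tag{5}
$$
and
$$
\varepsilon(p,K)\ge\frac{1-p^{-2}}2\left(1-\sqrt{\frac{1+\log p}{\theta(K)}}\right). \tag{6}
$$

## 3. The exact lower bound for sparse sets

**Proposition 6.** If $K\to\infty$ and $K/\log K=o(\log(p/n))$, then, uniformly in $A$,
$$\log n\ge K\,G(\eta)-o(K/\eta).$$

*Proof.* We construct a random walk in $B$ with one step for each prime $q\le K$. Different paths from a given point will have different endpoints, and this forces $A$ to be large.

Let $q_1,\dots,q_d$ be the primes up to $K$. Put
$$
\Lambda=\min\Big(\frac K{\sqrt{\log K}},\ \log\frac pn\Big),\qquad h=\lfloor\Lambda/d\rfloor.
$$
The hypotheses give $h\to\infty$, $\Lambda=o(K)$ and $d\log(h+1)=o(\Lambda)$.

*Step 1: depths.* Let $\mathcal J=\{\lfloor i/(h\eta)\rfloor:0\le i\le h\}$. This set contains $0$, lies in $[0,1/\eta]$, and has at most $h+1$ elements. For $y\in B$ and $q\le K$ define
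$$J_q(y)=\max\{j\in\mathcal J:q^jy\in B\}.$$

Let $X$ be uniform on $B$. For every integer $1\le j\le1/\eta$ there is $j'\in\mathcal J$ with $j\le j'\le j+1/(h\eta)$: take $i=\lceil jh\eta\rceil$. By Lemma 4,
$$\mathbb P(J_q(X)\ge j)\ge\mathbb P(q^{j'}X\in B)\ge1-j\eta-1/h.$$
Summing over $j$ gives
$$\mathbb EJ_q(X)\ge G(\eta)-\frac1{h\eta}. \tag{7}$$

*Step 2: classes.* Fix $q$ and write $B_j=\{y\in B:J_q(y)=j\}$. For $y\in B_j$ let
$$C_q(y)=\{y'\in B_j:q^jy'=q^jy\}.$$
These finite classes partition $B$. For bounded measurable $F$,
$$
\int_{B_j}F(y)\,dy=q^{-j}\int_{\mathbb T}\ \sum_{y\in B_j:\ q^jy=z}F(y)\,dz. \tag{8}
$$
The right side is unchanged if $F$ is replaced by its average on each class. Hence a uniformly chosen element of $C_q(X)$ is again uniform on $B$.

With $F(y)=q^j/|C_q(y)|$, the right side of (8) equals $\operatorname{vol}(q^jB_j)$. This is at most $\alpha$, because $q^jB_j\subset B$. Summing over $j\in\mathcal J$ gives
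$$\mathbb E\,\frac{q^{J_q(X)}}{|C_q(X)|}\le h+1. \tag{9}$$

*Step 3: paths.* Let $X_0$ be uniform on $B$. For $i=1,\dots,d$, choose $X_i$ uniformly from $C_{q_i}(X_{i-1})$. Each $X_i$ is uniform on $B$. Put
$$
M=\prod_{i=1}^dq_i^{J_{q_i}(X_{i-1})},\qquad W=\prod_{i=1}^d|C_{q_i}(X_{i-1})|.
$$
Applying Jensen's inequality to (9) for each $i$ gives
$$\mathbb E\log(M/W)\le d\log(h+1). \tag{10}$$

The order of $X_i-X_{i-1}$ in $\mathbb T$ is a power of $q_i$. Since $\mathbb Q/\mathbb Z$ is the direct sum of its primary components, $X_d-X_0$ determines all the increments. Thus, given $X_0$, the endpoint determines the path.

The endpoint lies in $B\cap(X_0+M^{-1}\mathbb Z/\mathbb Z)$. This coset has $M$ points, and each cell contains at most $1+M/p$ of them. So, given $X_0$, the number of paths with a prescribed value of $M$ is at most
$$\Gamma(M):=\min(M,\ n+\alpha M).$$
Given $X_0$, each path has probability $1/W$, and $M$ takes at most $(h+1)^d$ values. Therefore
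$$
\mathbb E\Big[\frac W{\Gamma(M)}\,\Big|\,X_0\Big]=\sum_{\text{paths}}\frac1{\Gamma(M)}\le(h+1)^d.
$$
Jensen's inequality and (10) now give
$$\mathbb E\log\frac M{\Gamma(M)}\le2d\log(h+1)=o(\Lambda).$$

*Step 4: conclusion.* The variable $\log(M/\Gamma(M))$ is nonnegative. If $M>ne^\Lambda$, it is at least $\Lambda-\log2$, because $\alpha\le e^{-\Lambda}$. By Markov's inequality, $\mathbb P(M>ne^\Lambda)=o(1)$.

We always have $\log M\le\theta(K)/\eta$. Together with (7), this gives
$$
\theta(K)\Big(G(\eta)-\frac1{h\eta}\Big)\le\mathbb E\log M\le\log n+\Lambda+o(K/\eta).
$$
The proposition follows, since $\theta(K)\sim K$, $G(\eta)\le1/\eta$, $h\to\infty$ and $\Lambda=o(K)$. ∎

## 4. A union of random tiles

Both of our constructions use the following way of passing from expectations to a single set.

**Lemma 7.** Let $A\subset\mathbb F_p$ be a function of $t$ independent random variables. Suppose that changing one variable changes $A$ in at most $D$ points. Then for every integer $0\le n\le p$ there is a set $A'$ of size $n$ such that, for all $\phi\in\mathcal S_K$,
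$$
|A'\triangle\phi A'|\le\mathbb E|A\triangle\phi A|+O\big(KD\sqrt t+\big|\mathbb E|A|-n\big|\big).
$$

*Proof.* By the Efron–Stein inequality [1], a function of $t$ independent variables that changes by at most $2D$ when one variable changes has variance $O(tD^2)$. This applies to each of the $O(K^2)$ quantities $|A|$ and $|A\triangle\phi A|$. The sum of their squared deviations has mean $O(K^2tD^2)$, so in some outcome every deviation is $O(KD\sqrt t)$. Now add or delete points to reach size $n$. Each point changes $|A\triangle\phi A|$ by at most $2$. ∎

For a probability measure $\nu$ on the positive integers, and for $0<\alpha\le1/2$, put
$$
\delta(\nu)=\max_{1\le a\le K}\sum_m\big(\nu(m)-\nu(am)\big)_+,
\qquad
\beta(\alpha)=\frac{1-\alpha}\alpha\log\frac1{1-\alpha}.
$$
Note that $\delta(\nu)\le1$ and $\log2=\beta(1/2)\le\beta(\alpha)\le1$.

**Lemma 8.** Let $\nu$ be supported on $S$ integers in $[1,Q]$, and let $R\ge1$ be an integer. If $Q(RKS)^3\le n\le p/2$, then
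$$\Phi(p,n,K)\le2\beta(n/p)\,\delta(\nu)+O(1/R).$$

*Proof.* Write $\alpha=n/p$ and $\delta=\delta(\nu)$. Put $\lambda=-\log(1-\alpha)$, so that $\alpha\le\lambda\le2\alpha$.

Choose $\tau$ uniformly in $(0,\max\nu)$ and let $\mathcal M=\{m:\nu(m)>\tau\}$. Then $\bar s:=\mathbb E|\mathcal M|=1/\max\nu$ lies in $[1,S]$. For $1\le a\le K$,
$$
\mathbb E\,\#\{m\in\mathcal M:am\notin\mathcal M\}=\bar s\sum_m\big(\nu(m)-\nu(am)\big)_+\le\bar s\delta. \tag{11}
$$

Put
$$
t=(RKS)^2,\qquad H=\Big\lceil\frac{\lambda p}{2t\bar s}\Big\rceil,\qquad w=\frac{2H\bar s}p.
$$
The hypothesis on $n$ gives $H\ge\lambda p/(2t\bar s)\ge RKQ/2\ge R$. Hence $\lambda\le tw\le\lambda(1+1/R)$. In particular $w<1/2$ and $H<p$.

Let $I=\{1,\dots,H\}\subset\mathbb F_p$, and let $z$ be uniform in $\mathbb F_p$, independently of $\tau$. Writing $\pm\mathcal M=\mathcal M\cup(-\mathcal M)$, define the random *tile*
$$T=\{x\in\mathbb F_p:mx\in z+I\text{ for some }m\in\pm\mathcal M\}.$$
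Since $2Q<p$, the elements of $\pm\mathcal M$ are distinct and nonzero modulo $p$. So $|T|\le2HS$. Let $A$ be the union of $t$ independent copies of $T$.

*Size.* We have $x\in T$ exactly when $z$ lies in
$$U_x=\bigcup_{m\in\pm\mathcal M}(mx-I).$$
Thus $u_x:=\mathbb P(x\in T)=\mathbb E|U_x|/p\le w$. For $m\not\equiv m'$, the average over $x$ of $|(mx-I)\cap(m'x-I)|$ is $H^2/p$. Inclusion–exclusion therefore gives
$$\frac1p\sum_x(w-u_x)\le\frac{2S^2H^2}{p^2}\le S^2w^2.$$
Since $0\le(1-u_x)^t-(1-w)^t\le t(w-u_x)$, we get
$$
\frac1p\sum_x(1-u_x)^t=e^{-tw}+O(tS^2w^2)=1-\alpha+O(\alpha/R). \tag{12}
$$
Hence $\mathbb E|A|=n+O(n/R)$.

*Boundary.* Let $\phi(x)=ax+b$ belong to $\mathcal S_K$. The set $U_{\phi(x)}$ is the union of the intervals $amx+mb-I$ over $m\in\pm\mathcal M$. If $|am|\in\mathcal M$, such an interval has at most $|mb|\le KQ$ points outside $amx-I\subset U_x$. Otherwise we use the trivial bound $H$. By (11),
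$$
\mathbb P(\phi(x)\in T,\ x\notin T)\le\frac{2\bar s(\delta H+KQ)}p\le w\Big(\delta+\frac2R\Big).
$$

If $\phi(x)\in A$ and $x\notin A$, then some tile contains $\phi(x)$ but not $x$, and the other $t-1$ tiles miss $x$. Using $(1-u_x)^{t-1}\le(1-u_x)^t+w$ and (12), we obtain
$$
\begin{aligned}
\mathbb E|A\triangle\phi A|
&=2\sum_x\mathbb P(\phi(x)\in A,\ x\notin A)\\
&\le2tw\Big(\delta+\frac2R\Big)\sum_x(1-u_x)^{t-1}\\
&\le2p\lambda(1-\alpha)\delta+O(n/R).
\end{aligned}
$$
Here $p\lambda(1-\alpha)=n\beta(\alpha)$. Finally, apply Lemma 7 with $D=4HS\ll nS/t$, for which $KD\sqrt t\ll n/R$. ∎

We now choose $\nu$ to match the distribution of depths in Section 3.

**Proposition 9.** There is an absolute constant $C$ with the following property. If $0<\eta\le1$, $n\le p/2$ and
$$\log n\ge K\,G(\eta)+\frac{CK}{\eta\log K},$$
then
$$\Phi(p,n,K)\le2\beta(n/p)\,\eta\Big(1+\frac C{\log K}\Big).$$

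*Proof.* Write $E=K/(\eta\log K)$. For primes $q\le K$, put $\eta_q=\eta K^{-1/4}$ if $q\le2\sqrt K$, and $\eta_q=\eta$ otherwise. Let $V_q$ be independent nonnegative integer variables with
$$\mathbb P(V_q\ge j)=(1-j\eta_q)_+\qquad(j\ge0).$$
Let $\nu_0$ be the law of $N=\prod_{q\le K}q^{V_q}$.

The point masses of $V_q$ are nonincreasing and begin with $\eta_q$. So the total variation distance between $V_q$ and $V_q+1$ is $\eta_q$. An integer $1\le a\le K$ has at most $\log_2K$ prime factors, counted with multiplicity, and at most one of them exceeds $2\sqrt K$. By the triangle inequality,
$$
\sum_m\big(\nu_0(m)-\nu_0(am)\big)_+=d_{\rm TV}(aN,N)\le\eta\big(1+K^{-1/4}\log_2K\big). \tag{13}
$$

Since $\mathbb EV_q=G(\eta_q)$ and $0\le V_q\le1/\eta_q$,
$$
\mathbb E\log N\le\theta(K)G(\eta)+O(K^{3/4}/\eta)\le K\,G(\eta)+O(E),
$$
$$
\operatorname{Var}(\log N)\le\sum_{q\le K}\frac{\log^2q}{\eta_q^2}\ll\frac{K\log K}{\eta^2}.
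$$
Define $Q$ by $\log Q=\mathbb E\log N+C_0E$. Chebyshev's inequality gives $\mathbb P(N>Q)\ll\log^3K/(C_0^2K)$. For a large absolute $C_0$, this probability is at most $1/2$ and is $O(1/\log K)$.

Let $\nu$ be the law of $N$ conditioned on $N\le Q$. Once all the $V_q$ except $V_2$ are fixed, at most $1+\log_2K$ values of $V_2$ put $N$ in $(Q/K,Q]$. Hence
$$\mathbb P(Q/K<N\le Q)\le\eta K^{-1/4}(1+\log_2K).$$
In the sum defining $\delta(\nu)$, use this bound for the terms with $am>Q$, and use (13) for the others. This gives
$$
\delta(\nu)\le\frac{\eta\big(1+O(K^{-1/4}\log K)\big)}{\mathbb P(N\le Q)}\le\eta\big(1+O(1/\log K)\big).
$$

The size $S$ of the support of $\nu$ satisfies
$$\log S\le\sum_{q\le K}\log(1+1/\eta_q)\le\sum_{q\le K}1/\eta_q\ll E.$$
Take $R=\lceil K/\eta\rceil$. Then $\log(RK)\ll E$, so $\log\big(Q(RKS)^3\big)\le K\,G(\eta)+O(E)$. For $C$ large enough, Lemma 8 applies. Its error term is $O(\eta/K)$, and the stated bound follows. ∎

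## 5. A construction above the threshold

**Lemma 10.** Let $K,Q\le p^{1/20}$ be integers, and let $\nu$ be a probability measure on $\{1,\dots,Q\}$. Put $\rho(a)=\sum_m\sqrt{\nu(m)\nu(am)}$. Then
$$\varepsilon(p,K)\le\frac12-\frac1\pi\min_{1\le a\le K}\rho(a)+O(p^{-3/20}).$$

*Proof.* For $y\in\mathbb F_p$, let $\|y\|$ be the least absolute value of an integer representing $y$. Put $H=\lfloor\sqrt p\rfloor$ and $k(y)=\lfloor\|y\|/H\rfloor$. The function $k$ is even and takes $O(\sqrt p)$ values, each at most $2H$ times. With independent standard Gaussians $\gamma_j$, define
$$
Y(x)=\sum_m\sqrt{\nu(m)}\,\gamma_{k(mx)},\qquad A=\{x:Y(x)>0\}.
$$
Each $Y(x)$ is a nondegenerate centred Gaussian, so $\mathbb E|A|=p/2$.

Let $Z=KQ\le p^{1/10}$. Call $x$ *good* if both of the following hold:

1. The values $k(mx)$, for $1\le m\le Z$, are distinct.
2. We have $k(mx+j)=k(mx)$ for all $1\le m\le Z$ and $|j|\le Z$.

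If $k(mx)=k(m'x)$, then $\|(m\pm m')x\|<H$ for some choice of sign. So the first condition fails for $O(Z^2H)$ values of $x$. If the second fails, then some $\|mx\|$ is within $Z$ of a multiple of $H$, which happens for $O(Z^2p/H)$ values of $x$. Thus all but $O(p^{7/10})$ points are good.

For good $x$ and $\phi(x)=ax+b$ in $\mathcal S_K$,
$$Y(\phi(x))=\sum_m\sqrt{\nu(m)}\,\gamma_{k(|a|mx)}.$$
So $Y(x)$ and $Y(\phi(x))$ are jointly Gaussian, with variance $1$ and correlation $\rho(|a|)\in[0,1]$. By Sheppard's formula, their signs differ with probability
$$\frac{\arccos\rho(|a|)}\pi\le\frac12-\frac{\rho(|a|)}\pi.$$

Each $\gamma_j$ affects at most $D=2HQ$ values $Y(x)$. Apply Lemma 7 with $t=O(\sqrt p)$ and $n=(p-1)/2$. Its error term is $O(KQp^{3/4})=O(p^{17/20})$. ∎

**Proposition 11.** There is an absolute $c>0$ such that, for large $p$ and $\log p\le K\le p^c$,
$$
\frac12-\varepsilon(p,K)\gg\frac1{\sqrt K}\min\Big(\sqrt{\log p},\frac{\log p}{\log K}\Big).
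$$

*Proof.* Let $0<c\le1/100$ be a constant to be fixed below. Put
$$
u=\frac{c\log p}{\log K},\qquad
\kappa=\frac{\min(c\log p,\ u^2)}K,\qquad
\sigma=\min\Big(\frac12,\frac{\log(1/\kappa)}{\log K}\Big).
$$
Then $u\ge1$, $\kappa\le1/4$ and $\kappa K^\sigma\le1$. For primes $q\le K$ define
$$
t_q=\begin{cases}
q^{-\sigma},&q\le u^2,\\
\max\big(u/q,\ \kappa(K/q)^\sigma\big),&q>u^2.
\end{cases}
$$
In both cases $1/q\le t_q\le q^{-\sigma}$. Extend $q\mapsto t_q$ completely multiplicatively to a function $t(a)$.

We claim that
$$t(a)\ge\kappa\qquad(1\le a\le K). \tag{14}$$
If $a$ has at most one prime factor above $u^2$, counted with multiplicity, then $t(a)\ge\kappa K^\sigma a^{-\sigma}\ge\kappa$. If it has at least two, then $t(a)\ge u^2/a\ge\kappa$.

Let $N=\prod_{q\le K}q^{V_q}$, where the $V_q$ are independent and $\mathbb P(V_q=j)=(1-t_q)t_q^j$ for $j\ge0$. We next show that
$$
\mathbb E\log N=\sum_{q\le K}\frac{t_q\log q}{1-t_q}\ll c\log p, \tag{15}
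$$
with an implied constant independent of $c$.

If $\sigma=1/2$, then $t_q\le2^{-1/2}$ and $t_q\le u/q+\kappa\sqrt{K/q}$ for every $q$. The sum is then $O(u\log K+\kappa K)$, as required.

If $\sigma<1/2$, then $K^\sigma=1/\kappa\ge4$ and $\sqrt K\le K^{1-\sigma}=\kappa K$. Each term of the sum is at most $\log q/(q^\sigma-1)\le1/\sigma\le\log K$. So the primes $q\le\sqrt K$ contribute $O(\sqrt K)$. The remaining primes have $q^\sigma\ge2$, and contribute at most
$$
2\sum_{q\le K}\frac{\log q}{q^\sigma}\le2K^{1/2-\sigma}\sum_{q\le K}\frac{\log q}{\sqrt q}\ll K^{1-\sigma}.
$$
Since $\kappa K\le c\log p$, this proves (15).

Fix $c$ so small that $\mathbb E\log N\le\frac1{50}\log p$. By Markov's inequality, $\mathbb P(N\le p^{1/25})\ge1/2$. Let $Q=\lfloor p^{1/20}\rfloor$, and let $\nu$ be the law of $N$ conditioned on $N\le Q$.

For $1\le a\le K$ we have $\mathbb P(N=am)=t(a)\,\mathbb P(N=m)$. Since $a\le p^{1/100}$, (14) gives
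$$
\rho(a)=\sqrt{t(a)}\ \frac{\mathbb P(aN\le Q)}{\mathbb P(N\le Q)}\ge\frac{\sqrt\kappa}2.
$$
For large $p$ we have $\kappa\ge1/K\ge p^{-1/100}$, so the error term in Lemma 10 is negligible. Hence $\frac12-\varepsilon(p,K)\gg\sqrt\kappa$, which is the claimed bound. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** The lower bound follows from (4). For the upper bound, take $C$ from Proposition 9 and put
$$\eta=\Big(\frac12+\frac C{\log K}\Big)\frac K{\log n}.$$
If $\eta>1$, then $K\gg\log n$ and the trivial bound $\Phi\le2$ suffices. If $\eta\le1$, then Proposition 9 applies, because $G(\eta)\le1/(2\eta)$. It gives
$$
\Phi(p,n,K)\le\big(1+O(1/\log K)\big)\,\beta(n/p)\,\frac K{\log n}. \tag{16}
$$
Together with $\Phi\le2$, this completes the proof. ∎

**Proof of Theorem 1.** With $n=(p-1)/2$ we have $\varepsilon(p,K)=(n/p)\Phi(p,n,K)$. So the first statement of (a) follows from Theorem 2. The constant $1/6$ comes from (5). The constant $(\log2)/2$ comes from (16), since $\beta(n/p)\to\log2$.

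Part (b) follows from (6) and Proposition 11. When $K\le\exp\sqrt{\log p}$, the minimum in Proposition 11 equals $\sqrt{\log p}$. ∎

**Proof of Theorem 3.** The function $G$ is a continuous decreasing bijection from $(0,1]$ onto $[0,\infty)$, and
$$G(\eta)=\max_{k\ge1}\Big(k-\frac{k(k+1)}2\,\eta\Big).$$
Put $x=(\log n)/K$. By this formula, the solution of $G(\eta_0)=x$ is $\eta_0=\Psi(x)/2$.

Away from the breakpoints of $G$, we have $-G'(\eta)=k(k+1)/2\ge1/(4\eta^2)$, where $k=\lfloor1/\eta\rfloor$. Therefore
$$
G(\eta)-G(\eta')\ge\frac14\Big(\frac1\eta-\frac1{\eta'}\Big)\qquad(0<\eta\le\eta'\le1). \tag{17}
$$

For the lower bound, let $\eta=\Phi(p,n,K)/2$ and suppose that $\eta<\eta_0$. By (17) and Proposition 6,
$$\frac14\Big(\frac1\eta-\frac1{\eta_0}\Big)\le G(\eta)-x\le o(1/\eta).$$
Multiplying by $4\eta$ gives $\eta\ge(1-o(1))\eta_0$.

For the upper bound, fix $\xi>0$ and let $\eta=(1+\xi)\eta_0$. If $\eta>1$, then $\Phi\le2\le2\eta$. Otherwise (17) gives $x\ge G(\eta)+\xi/(4\eta)$, so Proposition 9 applies once $K$ is large in terms of $\xi$. In both cases
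$$\Phi(p,n,K)\le(1+\xi)(1+o(1))\,2\eta_0.$$
Since $\xi$ is arbitrary, $\Phi(p,n,K)\sim\Psi(x)$.

Finally, $G(\eta)=1/(2\eta)+O(1)$, so $\Psi(x)\sim1/x$ as $x\to\infty$. This gives the last statement of the theorem. ∎
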